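# Edge Fault-Tolerant Spanners of Hypergraphs: The Exponent 1 − 1/(2r − 2)

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how many hyperedges are needed to preserve the distances of a rank-$r$ hypergraph, up to stretch $2k-1$, after any $f$ hyperedges fail. [He, Popescu and Zhu, 2025] proved an upper bound of $\widetilde O(f^{1-1/(rk)}n^{1+1/k})$ and a conditional lower bound of roughly $f^{1-(k+1)/(rk)}n^{1+1/k}$. They left open both the gap between these bounds and the analysis of the greedy algorithm. We analyze the greedy algorithm and show that neither bound is the truth in general. For fixed $r\ge3$ and $k\ge2$ we obtain:

- A deterministic polynomial-time construction of size $\widetilde O(f^{1-\beta}n^{1+1/k}+fn)$, where $\beta=\frac{1\pm O(1/k)}{2r-2}$. The saving in the exponent of $f$ thus does not vanish as the stretch grows.
- For stretch $3$, the tight bound $\widetilde\Theta(f^{1-1/(2r-2)}n^{3/2})$, for every rank and all $r\le f\le n^{r-1}$.
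- For stretch $5$, $9$ and $13$, unconditional lower bounds that are polynomially larger than the earlier conditional one. They match our upper bound for rank at most $3$, $4$ and $5$, respectively.

For the other odd $k\ge 2r-3$, our exponent is optimal if the Moore bound is attained, up to a constant factor, by some polynomially unbalanced bipartite graphs.

## 1 Introduction

A $t$-spanner of a graph is a subgraph in which no distance grows by more than a factor of $t$ [PS89]. The greedy algorithm of Althöfer et al. [ADD+93] finds a $(2k-1)$-spanner with $O(n^{1+1/k})$ edges, which is optimal under Erdős's girth conjecture. This paper considers networks whose links may join more than two vertices, that is, hypergraphs. Without failures, these reduce to graphs by replacing each hyperedge with a clique. With failures the reduction is wasteful, since one fault destroys a whole clique and many cliques may share a pair of vertices.

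### 1.1 Edge Fault-Tolerant Hyperspanners

A hypergraph $G=(V,E,W)$ of *rank* at most $r$ consists of distinct subsets of $V$, each of size between $2$ and $r$, with positive weights. A walk moves between two vertices of a hyperedge $h$ at cost $W(h)$.

**Definition 1.1** ($f$-EFT $t$-Hyperspanners). A subhypergraph $H\subseteq G$ is an *$f$-edge fault-tolerant (EFT) $t$-hyperspanner* if
$$\operatorname{dist}_{H\setminus F}(x,y)\le t\cdot\operatorname{dist}_{G\setminus F}(x,y)\qquad\text{for all }x,y\in V\text{ and }F\subseteq E\text{ with }|F|\le f.$$

**The price of edge faults in graphs.** Chechik et al. [CLPR10] constructed $f$-EFT $(2k-1)$-spanners with $O(fn^{1+1/k})$ edges. Analyses of the fault-tolerant greedy algorithm [BDPW18, BP19] reduced the factor $f$ to $f^{1-1/k}$. Bodwin, Dinitz and Robelle [BDR22] then proved the bound $O_k(f^{\lfloor k/2\rfloor/k}n^{1+1/k}+fn)$, which for odd $k$ matches the conditional lower bound of [BDPW18]. These savings need a simple graph. With parallel edges, a factor linear in $f$ is necessary [PST24].

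**The price of edge faults in hypergraphs.** Hypergraphs lie between these two cases. A pair of vertices can belong to $f$ hyperedges, but those hyperedges must differ elsewhere. He, Popescu and Zhu [HPZ25] used a clustering algorithm to obtain the first bound sublinear in $f$. They also gave a lower bound, conditional on a girth conjecture for hypergraphs (see Table 1). The two differ by a factor of about $f^{1/r}$, and closing this gap was left open.

They further observed that the usual greedy analysis breaks down. The last hyperedge of a short cycle may have been inserted for a pair of vertices that the cycle does not use. In their words:

> [HPZ25] *It remains open to bound the output size of the greedy algorithm for constructing FT hyperspanners.*

| Bound | Factor multiplying $n^{1+1/k}$ | Range | Citation |
|---|---|---|---|
| upper | $f^{1-1/(rk)}$ | all $k\ge2$ | [HPZ25] |
| lower | $f^{1-(k+1)/(rk)}n^{-o(1)}$ | conditional | [HPZ25] |
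| upper | $f^{1-1/(2r-2)}$ | even $k$ | **this paper** |
| upper | $f^{1-(k+1)/(k(2r-2))}$ | odd $k\ge2r-3$ | **this paper** |
| upper | $f^{1-(k-1)/(k(2r-4))}$ | odd $k<2r-3$ | **this paper** |
| lower | $f^{1-1/(2r-2)}$ | $k=2$ | **this paper** |
| lower | $f^{1-(k+1)/(k(2r-2))}$ | $k=3,5,7$ | **this paper** |

*Table 1: The size of $f$-EFT $(2k-1)$-hyperspanners for fixed $k$ and $r\ge3$. Logarithmic factors and additive $fn$ terms are omitted. The last row holds for an infinite family of pairs $(n,f)$.*

### 1.2 Our Contribution

Throughout, $k\ge2$ and $r\ge3$ are fixed, and asymptotic notation hides factors that depend on them. Define
$$\beta=\frac1k\cdot\min\left\{\frac{\lceil k/2\rceil}{r-1},\ \frac{\lfloor k/2\rfloor}{r-2}\right\}.$$

> **Theorem 1.2** (Greedy Hyperspanners). There is a deterministic polynomial-time algorithm that, given an integer $f\ge1$ and a weighted $n$-vertex hypergraph of rank at most $r$, computes an $f$-EFT $(2k-1)$-hyperspanner with
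> $$O\big((f^{1-\beta}n^{1+1/k}+fn)\log(2f)\big)$$
> hyperedges.

We always have $\beta>1/(rk)$, so this improves on [HPZ25] for every $k$ and $r$. Moreover, $\frac{1-1/k}{2r-2}\le\beta\le\frac{1+1/k}{2r-2}$, whereas the earlier saving tends to zero with $k$. The same size bound holds for the exact, exponential-time greedy algorithm.

**Lower bounds.** For stretch $3$ we close the gap up to the logarithmic factor.

> **Theorem 1.3** (Tight Bound for Stretch 3). For all $n\ge2r$ and $r\le f\le n^{r-1}$, there is an unweighted $r$-uniform hypergraph on $n$ vertices in which every $f$-EFT $3$-hyperspanner has $\Omega(f^{1-1/(2r-2)}n^{3/2})$ hyperedges.

In this range, the term $fn$ in Theorem 1.2 is dominated by the first term.

For larger stretch we use unbalanced graphs of high girth. Call an odd $k\ge3$ *attainable* if, for some fixed $\delta>0$, there are arbitrarily large bipartite graphs with sides $Y,Z$ such that:

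- the girth exceeds $2k$;
- $|Z|/|Y|\ge |Z|^{\delta}$;
- the number of edges is $\Omega\big((|Y||Z|)^{1/2+1/(2k)}\big)$, and is at least $|Z|^{1+\delta}$.

> **Theorem 1.4** (Lower Bound for Odd $k$). The values $k=3,5,7$ are attainable. For every attainable $k$, there are infinitely many pairs $(n,f)$, with $f=n^{\Omega(1)}$, for which some unweighted $r$-uniform hypergraph on $n$ vertices requires
> $$\Omega\big(f^{1-\frac{k+1}{k(2r-2)}}\,n^{1+1/k}\big)$$
> hyperedges in every $f$-EFT $(2k-1)$-hyperspanner. The number required is also at least $fn^{1+\Omega(1)}$.

Hence the exponent $\beta$ cannot be increased for any attainable $k\ge2r-3$. We also locate, for every stretch, the point at which $\widetilde O(fn)$ hyperedges begin to suffice. The bound of [HPZ25] reaches this size only when $f$ is about $n^r$.

**Corollary 1.5.** If $f\ge n^{(2r-2)/(k-1)}$, then $O(fn\log(2f))$ hyperedges always suffice. If $f\le n^{(r-1)/(4k)}$, then $\Omega(fn^{1+1/(8k)})$ hyperedges are sometimes necessary.

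**Discussion and open problems.** We do not determine the exponent in every case. We have no matching lower bound for even $k\ge4$ or for odd $k<2r-3$. For odd $k\ge9$, our lower bound is conditional on attainability. Also, the algorithm of [HPZ25] runs in time $\widetilde O(|E|+fn)$, while ours is only polynomial. It would be interesting to reach our size bound at their speed.

### 1.3 Our Approach, in a Nutshell

**Brief overview of the analysis for graphs.** The Moore bound has two parts: a dense graph contains many $k$-edge paths, and high girth forces their endpoint pairs to be distinct. Bodwin, Dinitz and Robelle [BDR22] adapted this to the EFT greedy algorithm by counting paths whose edges are alternately early and late in the insertion order. We use their framework, including these alternating paths. We combine it with the idea of Bodwin and Patel [BP19] of removing fault sets by random sampling.

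**Bundles.** Each hyperedge is inserted because of some pair $\{u,v\}$ that it contains. We group the hyperedges by this pair and call the groups *bundles*. A bundle of $\mu$ hyperedges behaves like one edge of a graph subject to $g\approx f/\mu$ faults. For small $\mu$, alternating paths give a good bound. For $\mu$ near $f$ they give no saving, as in a multigraph.

**New idea: walking through satellites.** The members of a bundle are distinct sets, so together they contain at least $\sigma\approx\mu^{1/(r-2)}$ further vertices. We call these *satellites*. A walk that passes through satellites has $\sigma$ times as many choices at every second step. The difficulty is that the algorithm never certifies that a satellite $w$ is far from $u$ or from $v$, so such walks may close short cycles.

The triangle inequality gives just enough control. Once the faults are removed, $u$ and $v$ are at least $2k$ hops apart. So there are $a,b$ with $a+b=k-1$ such that $w$ is at least $2a$ hops from $v$ and at least $2b$ hops from $u$. We count walks with one $u$–$v$ step, a tail of $a$ satellite steps on the side of $v$, and a tail of $b$ satellite steps on the side of $u$. Insertion times decrease along both tails. If two sampled walks have the same endpoints, the latest bundle on which they differ violates one of the three distance bounds.

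The two kinds of walks gain a factor of $g$ or of $\sigma$ at every second step. Since $g\sigma^{r-2}\approx f$, one of these factors is $\Omega(f^{1/(r-1)})$. This accounts for the exponent $1/(2r-2)$. When $a$ and $b$ are both even, one factor of $\sigma$ is lost, and we replace it by a factor of $g$.

**Preliminaries.** A *walk* with $\ell$ hops is a sequence $x_0,h_1,x_1,\dots,h_\ell,x_\ell$ with $x_{i-1},x_i\in h_i$. Repetitions are allowed. We write $\operatorname{hop}_H(x,y)$ for the least number of hops of an $x$–$y$ walk in $H$, and $\operatorname{dist}_H(x,y)$ for the least total weight. Both are infinite if there is no such walk.

**Roadmap.** Section 2 proves Theorem 1.3. Section 3 describes the algorithm and proves Theorem 1.2. Section 4 proves Theorem 1.4 and Corollary 1.5.

## 2 Warm Up: The Lower Bound for Stretch 3

As in [BDPW18, HPZ25], we replace the vertices of a high-girth structure by clouds. The construction of [HPZ25] spreads each hyperedge over $r$ clouds. We put $r-1$ of its vertices in a single cloud.

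**The construction.** Let $s=\max\{r-1,\lfloor f^{1/(r-1)}/r\rfloor\}$ and $D=\binom{s}{r-1}$. Then
$$s=\Theta(f^{1/(r-1)}),\qquad s\le n/2,\qquad D=\Theta(f),\qquad rD\le f.$$
Let $\Gamma$ be a bipartite graph with no $4$-cycle, with sides $Y,Z$ of size $N=\lfloor n/(2s)\rfloor$ and with $\Omega(N^{3/2})$ edges. Incidence graphs of projective planes provide such graphs.

Replace each vertex $x$ of $\Gamma$ by a cloud $C_x$ of $s$ vertices. For an edge $yz$ with $y\in Y$ and $z\in Z$, its *gadget* consists of all sets with $r-1$ vertices in $C_y$ and one vertex in $C_z$. Let $G$ be the union of the gadgets, padded with isolated vertices.

**Size analysis.** Each gadget has $sD$ hyperedges. Therefore
$$|E(G)|=\Omega\big(sf(n/s)^{3/2}\big)=\Omega\big(f^{1-1/(2r-2)}n^{3/2}\big).$$

**Stretch analysis.** Fix a hyperedge $h$ in the gadget of $yz$, and vertices $u\in h\cap C_y$ and $v\in h\cap C_z$. Within this gadget, $u$ lies in $(r-1)D$ hyperedges and $v$ lies in $D$. Let $F$ consist of these hyperedges other than $h$. Then $|F|\le f$ and $\operatorname{dist}_{G\setminus F}(u,v)=1$.

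Consider a $u$–$v$ walk that avoids $F\cup\{h\}$. Any walk from $C_y$ to $C_z$ that avoids the gadget projects to a $y$–$z$ walk in $\Gamma-yz$, and so has at least five hops. Suppose then that our walk uses the gadget, and consider the last hop at which it does so.

The hyperedge of this hop contains neither $u$ nor $v$. So the hop is not the first, and it ends at a vertex $x\ne v$. If $x\in C_y$, at least five hops remain. If $x\in C_z$, at least two remain, because no hyperedge contains two vertices of $C_z$.

The walk therefore has at least four hops. Every $f$-EFT $3$-hyperspanner must contain $h$, which proves Theorem 1.3. ∎

## 3 $f$-EFT $(2k-1)$-Hyperspanners

### 3.1 Description of the Algorithm

The algorithm applies the path-packing test of Dinitz and Robelle [DR20] to each pair in a hyperedge.

> **Algorithm GreedyHyperspanner**
>
> Start with $H=(V,\emptyset)$. For each $h\in E$, in nondecreasing order of weight:
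>
> 1. For each pair $\{u,v\}\subseteq h$, set $F=\emptyset$ and repeat the following $f+1$ times. Search for a $u$–$v$ walk with at most $2k-1$ hops in $H\setminus F$, and add its hyperedges to $F$.
> 2. As soon as a search fails, insert $h$ into $H$. Record $\{u,v\}$ as the *witness pair* of $h$ and the current set $F$ as $F(h)$. Move on to the next hyperedge.

Each search is a breadth-first search, and each successful search enlarges $F$. The running time is therefore polynomial.

**Lemma 3.1** (Stretch). The output is an $f$-EFT $(2k-1)$-hyperspanner.

*Proof.* Suppose that $h$ is not inserted. Then any two of its vertices are joined in $H$ by $f+1$ walks, no two of which share a hyperedge, each of weight at most $(2k-1)W(h)$. Any set $F$ of at most $f$ faults misses one of these walks. Apply this replacement to every omitted hyperedge of a shortest walk in $G\setminus F$. ∎

### 3.2 Bundles and Auxiliary Claims

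Set $\phi=2kf$. A *bundle* $B$ is the set of all inserted hyperedges with a given witness pair, whose vertices we name $u_B$ and $v_B$. The *leader* of $B$ is its last inserted member. Write $B'\prec B$, and say that $B$ is *later*, if the leader of $B'$ was inserted before that of $B$.

Let $F_B$ be the set recorded for the leader of $B$. Let $H_B$ be the hypergraph $H$ just before that leader was inserted, with $F_B$ removed.

**Observation 3.2.** For every bundle $B$:

1. $\operatorname{hop}_{H_B}(u_B,v_B)\ge2k$.
2. $|F_B|\le\phi$ and $|B|\le\phi$.
3. If $B'\prec B$ and $h\in B'\setminus F_B$, then $h\in H_B$.

*Proof.* Item 1 restates the failed search, and item 3 follows from the definition of $\prec$. At most $f$ searches succeeded before the failed one, so $|F_B|\le(2k-1)f$. Every member of $B$ contains $u_B$ and $v_B$. By item 1, all members other than the leader lie in $F_B$. Hence $|B|\le(2k-1)f+1\le\phi$. ∎

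The size analysis uses nothing else about the algorithm. In particular, it applies to the exact greedy algorithm. That algorithm inserts $h$ when some $u,v\in h$ and some set $F$ with $|F|\le f$ satisfy $\operatorname{dist}_{H\setminus F}(u,v)>(2k-1)W(h)$.

**Lemma 3.3** (Satellites). Let $\mu$ be a power of two, and let $\sigma$ be the largest power of two with $\sigma^{r-2}\le\mu$. Every bundle $B$ with $|B|\ge2\mu$ contains $\mu/\sigma$ disjoint *batches* of $\sigma$ hyperedges each, with the following property. Each hyperedge $h$ in a batch has a *satellite* $w(h)\in h\setminus\{u_B,v_B\}$, and the satellites within a batch are distinct.

*Proof.* Fill the batches one hyperedge at a time. Let $S$ be the set of satellites in the current batch, so that $|S|<\sigma$. The members of $B$ are distinct sets of size at most $r$ that contain $u_B$ and $v_B$. Thus the number of them contained in $S\cup\{u_B,v_B\}$ is at most
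$$\sum_{i=0}^{r-2}\binom{|S|}{i}\le(|S|+1)^{r-2}\le\mu.$$
More than $\mu$ members of $B$ are still unused. One of them has a vertex outside $S\cup\{u_B,v_B\}$, and we take that vertex as its satellite. ∎

**Fixing a class.** Divide the bundles into $O(\log(2f))$ classes.

- The *singleton class* consists of the bundles of size one. For this class set $\mu=\sigma=1$, and regard each bundle as one batch with no satellite.
- For each power of two $\mu\le\phi/2$, one class consists of the bundles with $2\mu\le|B|<4\mu$. Trim each of these to the $\mu$ hyperedges given by Lemma 3.3. The objects $F_B$, $H_B$ and $\prec$ remain unchanged.

Trimming keeps at least a quarter of the output. Fix one class, and let $M$ be its number of hyperedges after trimming. It suffices to prove
$$M=O(f^{1-\beta}n^{1+1/k}+fn).\tag{1}$$
From now on, "bundle" means a trimmed bundle of this class. For $h\in B$, write $u(h)=u_B$ and $v(h)=v_B$. Set $g=\phi/\mu\ge1$. The choice of $\sigma$ gives
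$$(2\sigma)^{r-2}>\mu=\phi/g.\tag{2}$$

A bundle $B$ *blocks* a hyperedge $h$ of another bundle if $h\in F_B$. Call $h$ *good* if at most $2g$ bundles block it. Two hyperedges *conflict* if they lie in the same bundle, or if the bundle of one blocks the other.

**Claim 3.4.** At least $M/2$ hyperedges are good. A good hyperedge conflicts with at most $4\phi$ hyperedges, counting itself.

*Proof.* There are $M/\mu$ bundles, and each blocks at most $\phi$ hyperedges. On average, a hyperedge is therefore blocked by at most $g$ bundles, which gives the first statement. For the second, the number of conflicts is at most $\mu+\phi+2g\mu\le4\phi$. ∎

**Claim 3.5.** In a non-singleton class, there are integers $a,b\ge0$ with $a+b=k-1$ and a set $X$ of at least $M/(2k)$ good hyperedges with the following property. Every $h\in X$, with bundle $B$, satisfies
$$\operatorname{hop}_{H_B}(v_B,w(h))\ge2a\qquad\text{and}\qquad\operatorname{hop}_{H_B}(u_B,w(h))\ge2b.\tag{3}$$

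*Proof.* For a good $h$, take the largest $a\le k-1$ that satisfies the first inequality, and put $b=k-1-a$. If $b=0$, the second inequality is trivial. Otherwise $\operatorname{hop}_{H_B}(v_B,w(h))\le2a+1$. Observation 3.2(1) and the triangle inequality then give
$$\operatorname{hop}_{H_B}(u_B,w(h))\ge2k-2a-1>2b.$$
Let $X$ consist of the good hyperedges with the most common value of $a$. ∎

By exchanging the names $u_B$ and $v_B$ in all bundles if necessary, we may assume that $a\ge b$. For the singleton class, let $X$ be the set of all good hyperedges and put $a=b=0$.

### 3.3 The Counting Argument

**Patterns.** A *pattern* divides the positions $1,\dots,k$ into three consecutive parts: a *left tail* of length $p\le a$, a *core* of length $c\ge1$, and a *right tail* of length $p'\le b$. Tails may be empty, and $c$ must be odd if $p'>0$. The core positions are labelled alternately as *peaks* and *valleys*. A core position adjacent to a tail position must be a peak.

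The pattern prescribes which of any two adjacent positions is *later*:

- a peak is later than its neighbors;
- of two adjacent tail positions, the one nearer the core is later.

The pattern also assigns *roles* $\rho_0,\dots,\rho_k\in\{u,v,w\}$:

| Range | Role | $j$ even | $j$ odd |
|---|---|---|---|
| $0\le j\le p$ | $\rho_{p-j}$ | $v$ | $w$ |
| $0\le j\le c$ | $\rho_{p+j}$ | $v$ | $u$ |
| $1\le j\le p'$ | $\rho_{p+c+j}$ | $u$ | $w$ |

Position $i$ lies between the roles $\rho_{i-1}$ and $\rho_i$. These two roles are $\{v,w\}$ in the left tail, $\{u,v\}$ in the core, and $\{u,w\}$ in the right tail.

Number the positions of a tail $1,2,\dots$ outward from the core. A tail position is *wide* if its number is even or if it is the last in its tail. A tail of length $\ell$ has $\lceil\ell/2\rceil$ wide positions. At an even-numbered position, the role $w$ is on the side facing the core. At an odd-numbered position, it is on the side facing away.

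Let $\alpha$ be the number of wide positions and $\gamma$ the number of valleys. The *gain* of the pattern is $\sigma^\alpha g^\gamma$.

> **Lemma 3.6** (Main Size Lemma). For every pattern,
> $$|X|=O\big(\phi\, n^{1+1/k}(\sigma^\alpha g^\gamma)^{-1/k}+\phi n\big).$$

Fix a pattern. A *pattern walk* is a sequence $h_1,\dots,h_k$ of pairwise non-conflicting members of $X$, with bundles $B_1,\dots,B_k$, such that for each $i<k$:

- $\rho_i(h_i)=\rho_i(h_{i+1})$;
- $B_i$ and $B_{i+1}$ are ordered under $\prec$ as the pattern prescribes.

Its vertices are $x_0=\rho_0(h_1)$ and $x_i=\rho_i(h_i)$ for $1\le i\le k$. Thus $x_{i-1},x_i\in h_i$. We first show that there are many pattern walks.

**Claim 3.7.** If $|X|\ge16k^2\phi n$, then there are $\Omega(|X|^k/n^{k-1})$ pattern walks.

*Proof.* Let $\Delta=\lfloor|X|/(2kn)\rfloor$, so that $\Delta\ge8k\phi$. Sort $X$ according to $\prec$, breaking ties within a bundle arbitrarily.

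Put $X_k=X$. For $i=k-1,\dots,1$, obtain $X_i$ from $X_{i+1}$ as follows. For each vertex $x$, take the sorted list of all $h\in X_{i+1}$ with $\rho_i(h)=x$. Delete its last $\Delta$ members if position $i+1$ is prescribed to be later than position $i$, and its first $\Delta$ members otherwise. A shorter list is deleted entirely. Each round deletes at most $n\Delta$ hyperedges, so $|X_1|\ge|X|/2$.

Choose any $h_1\in X_1$, and suppose that $h_1,\dots,h_i$ have been chosen with $h_i\in X_i$. When $X_i$ was formed, $\Delta$ hyperedges were deleted from the list containing $h_i$. Each of them lies in $X_{i+1}$, has the same $\rho_i$-vertex as $h_i$, and is on the prescribed side of $h_i$ in the sorted order.

By Claim 3.4, at most $4k\phi\le\Delta/2$ of them conflict with one of $h_1,\dots,h_i$. Each of the others lies in a different bundle from $h_i$, and is a valid choice for $h_{i+1}$. This gives at least $(|X|/2)(\Delta/2)^{k-1}$ pattern walks. ∎

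**Sampling.** Make the following choices for every bundle $B$, all independently:

- a uniformly random *label* in $\{1,\dots,k\}$;
- a uniformly random *representative* among its $\mu$ hyperedges, whose batch is called the *selected batch*;
- a coin that makes $B$ *active* with probability $1/(4kg)$.

A pattern walk *survives* if the following hold for every position $i$:

- **(S1)** The label of $B_i$ is $i$.
- **(S2)** If $i$ is wide, then $h_i$ lies in the selected batch of $B_i$. Otherwise $h_i$ is the representative of $B_i$.
- **(S3)** If $i$ is not a valley, then $B_i$ is active.
- **(S4)** No active bundle blocks $h_i$.

**Claim 3.8.** Each pattern walk survives with probability $\Omega(\sigma^\alpha g^\gamma/\phi^k)$.

*Proof.* The bundles $B_1,\dots,B_k$ are distinct. Conditions (S1)–(S3) therefore hold with probability
$$k^{-k}\cdot\frac{\sigma^\alpha}{\mu^k}\cdot(4kg)^{-(k-\gamma)}=\Omega\left(\frac{\sigma^\alpha g^\gamma}{\phi^k}\right).$$
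Since every $h_i$ is good, at most $2kg$ bundles block a hyperedge of the walk. None of these is among $B_1,\dots,B_k$, because the walk has no conflicts. So (S4) is independent of (S1)–(S3). By a union bound, it holds with probability at least $1/2$. ∎

> **Lemma 3.9** (Key Structural Lemma). For every outcome of the sampling, no two distinct surviving walks have the same ordered pair of endpoints $(x_0,x_k)$.

*Proof.* Suppose that $(h_i)$ and $(h_i')$ are two such walks, and use primes for the objects of the second. Let $I$ be a maximal nonempty interval of positions at which $h_i\ne h_i'$.

The two walks have the same vertex at each end of $I$. Indeed, that vertex is either a common endpoint or is determined by a common hyperedge just outside $I$. Their portions in $I$ thus form a closed walk with $2|I|$ hops.

Let $B$ be the latest of the bundles $B_i,B_i'$ with $i\in I$. By symmetry, assume that $B=B_j$ for some $j\in I$. By the choice of $B$,
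$$\text{no neighbor of $j$ that is prescribed to be later than $j$ belongs to $I$.}\tag{4}$$

**Step 1: $B$ is active.** Suppose that $j$ is a valley. Its neighbors are peaks, so (4) gives $I=\{j\}$. Then $h_j$ and $h_j'$ both have witness pair $\{x_{j-1},x_j\}$, and so lie in the same bundle. By (S2), both are its representative. This contradicts $h_j\ne h_j'$. Hence $j$ is not a valley, and $B$ is active by (S3).

**Step 2: $B$ occurs only once in the closed walk.** By (S1), it can occur only at position $j$. Suppose that $B_j'=B$. By (S2), position $j$ is wide, and $h_j,h_j'$ are distinct members of one batch. Thus $w(h_j)\ne w(h_j')$.

If $j$ has an odd number in its tail, then it is the last position of that tail. The two satellites are then corresponding endpoints of the two walks, so they are equal, a contradiction.

If $j$ has an even number in its tail, then the walks differ at the vertex between $j$ and its neighbor toward the core. They therefore use different hyperedges at that neighbor, which puts it in $I$. This contradicts (4).

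**Step 3: a short walk in $H_B$.** By Step 2, the other $2|I|-1$ hops of the closed walk use hyperedges from bundles earlier than $B$. By Step 1 and (S4), none of these hyperedges is in $F_B$. Observation 3.2(3) now gives
$$\operatorname{hop}_{H_B}(x_{j-1},x_j)\le2|I|-1.$$

If $j$ is a peak, then $\{x_{j-1},x_j\}=\{u_B,v_B\}$. Since $|I|\le k$, this contradicts Observation 3.2(1).

If $j$ is in the left tail, then its neighbor toward the core is not in $I$, by (4). So $I$ lies within the left tail, and $|I|\le p\le a$. Since $\{x_{j-1},x_j\}=\{v_B,w(h_j)\}$, this contradicts the first inequality of (3).

If $j$ is in the right tail, then likewise $|I|\le p'\le b$ and $\{x_{j-1},x_j\}=\{u_B,w(h_j)\}$. This contradicts the second inequality of (3). ∎

*Proof of Lemma 3.6.* We may assume that $|X|\ge16k^2\phi n$. By Claims 3.7 and 3.8, the expected number of surviving walks is
$$\Omega\left(\frac{|X|^k}{n^{k-1}}\cdot\frac{\sigma^\alpha g^\gamma}{\phi^k}\right).$$
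By Lemma 3.9, the number of surviving walks is always at most $n^2$. Rearranging proves the lemma. ∎

### 3.4 Choosing the Pattern

**Lemma 3.10.** Some pattern has gain $\Omega(\phi^{k\beta})$.

*Proof.* Let $s=\phi^{1/(r-1)}$ and $\theta=\lfloor k/2\rfloor/(r-2)$. Then
$$\phi^{k\beta}=\min\{s^{\lceil k/2\rceil},\phi^\theta\}.$$

**Case 1: $g\ge s$.** Take empty tails and a core of length $k$ that begins with a valley. The gain is $g^{\lceil k/2\rceil}\ge s^{\lceil k/2\rceil}$.

This case includes the singleton class, for which $g=\phi$. In the remaining cases we thus have $a+b=k-1$ and $1\le g<s$. By (2), we also have $\sigma>s/2$.

**Case 2: $g<s$, and at least one of $a,b$ is odd.** Take $(p,c,p')=(a,1,b)$, with a single peak as the core. Then $\alpha=\lceil a/2\rceil+\lceil b/2\rceil=\lceil k/2\rceil$. The gain is $\Omega(s^{\lceil k/2\rceil})$.

**Case 3: $g<s$, and both $a$ and $b$ are even.** Here $k$ is odd, and $a\ge2$ because $a\ge b$.

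- If $b\ge2$, take $(p,c,p')=(a-1,3,b-1)$, with core peak, valley, peak.
- If $b=0$, take $(p,c,p')=(a-1,2,0)$, with core peak, valley.

In both situations, $\alpha=(k-1)/2$ and $\gamma=1$. By (2), the gain is $\Omega\big((\phi/g)^\theta g\big)$. This expression is monotone in $g$. It equals $\phi^\theta$ at $g=1$ and $s^{(k+1)/2}$ at $g=s$. It is therefore at least $\phi^{k\beta}$ throughout $[1,s]$. ∎

*Proof of Theorem 1.2.* We have $M\le2k|X|$ and $\phi=2kf$. Lemmas 3.6 and 3.10 thus give (1). Summing over the $O(\log(2f))$ classes bounds the size, and Lemma 3.1 bounds the stretch. ∎

## 4 Lower Bounds for Larger Stretch

The construction of Section 2 allows detours with four hops. To rule them out, we replace only one side of the base graph by clouds. Unbalanced graphs of high girth have also been used for EFT lower bounds in graphs [BDR22].

**Lemma 4.1.** Let $\Gamma$ be a bipartite graph with sides $Y,Z$ and girth greater than $2k$. Let $s\ge r-1$ and $f\ge\binom{s}{r-1}$. Then there is an unweighted $r$-uniform hypergraph with $s|Y|+|Z|$ vertices and $\binom{s}{r-1}|E(\Gamma)|$ hyperedges whose only $f$-EFT $(2k-1)$-hyperspanner is itself.

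*Proof.* Replace each $y\in Y$ by a cloud $C_y$ of $s$ vertices. The gadget of an edge $yz$ consists of all sets $S\cup\{z\}$ with $S\subseteq C_y$ and $|S|=r-1$.

Given a hyperedge $h$ in this gadget, let all its other hyperedges fail, and take $x\in h\cap C_y$. Then $x$ and $z$ are still at distance $1$. An $x$–$z$ walk that also avoids $h$ projects to a $y$–$z$ walk in $\Gamma-yz$ with no more hops. By the girth assumption, it has at least $2k$ hops. So $h$ cannot be omitted. ∎

We use the following classical facts on generalized polygons (see [VM98]). For odd $k$, the incidence graph of a generalized $(k+1)$-gon of order $(q,t)$ is bipartite and has girth $2k+2$. Put $N=\sum_{i=0}^{(k-1)/2}(qt)^i$. The two sides have sizes $(q+1)N$ and $(t+1)N$, and there are $(q+1)(t+1)N$ edges. Such polygons exist for:

- $k=3$ and $t=q^2$, for every prime power $q$;
- $k=5$ and $t=q^3$, for every prime power $q$;
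- $k=7$ and $t=q^2$, for every odd power $q$ of $2$.

*Proof of Theorem 1.4.* In each of these families, let $Y$ be the smaller side and $Z$ the larger. Then $|Y||Z|=\Theta((qt)^k)$, and the number of edges is
$$\Theta\big((qt)^{(k+1)/2}\big)=\Theta\big((|Y||Z|)^{1/2+1/(2k)}\big).$$
Moreover, $|Z|/|Y|=\Omega(q)$, every vertex of $Z$ has degree $q+1$, and $|Z|=O(q^{11})$. Hence $3$, $5$ and $7$ are attainable.

Now let $k$ be attainable, and let $\Gamma$ be a sufficiently large graph from the definition. Apply Lemma 4.1 with $s=\lceil|Z|/|Y|\rceil$ and $f=\binom{s}{r-1}$. Then
$$n=\Theta(|Z|),\qquad |Y|=\Theta(n/s),\qquad s=\Theta(f^{1/(r-1)})=n^{\Omega(1)}.$$
The number of hyperedges is
$$f\,|E(\Gamma)|=\Omega\Big(f\,(n^2/s)^{\frac{k+1}{2k}}\Big)=\Omega\Big(f^{1-\frac{k+1}{k(2r-2)}}\,n^{1+1/k}\Big).$$
It is also at least $f|Z|^{1+\delta}=\Omega(fn^{1+\delta})$. ∎

*Proof of Corollary 1.5.* We have $k\beta\ge(k-1)/(2r-2)$. So $f\ge n^{(2r-2)/(k-1)}$ implies $f^\beta\ge n^{1/k}$, and the first statement follows from Theorem 1.2.

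For the second statement, let $n$ be large, and let $s\ge r-1$ be the largest integer with $\binom{s}{r-1}\le f$. Then $\binom{s}{r-1}=\Omega(f)$ and $s=O(n^{1/(4k)})$.

For every $N$, there is a bipartite graph with $N$ vertices on each side, girth greater than $2k$, and $\Omega(N^{1+1/(2k)})$ edges [ES63]. Apply Lemma 4.1 to such a graph with $N=\lfloor n/(s+1)\rfloor$, and pad with isolated vertices. The number of hyperedges required is
$$\Omega\big(f(n/s)^{1+1/(2k)}\big)=\Omega\big(fn^{1+1/(8k)}\big).\qquad∎$$
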